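\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\En}{\mathcal{E}}
\newcommand{\Dir}{\mathbf{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\capa}{cap}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Capacity at infinity and soficity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a graph piecewise parabolic if, up to a finite set, it can be covered by finitely many sets of arbitrarily small capacity. We prove that every piecewise parabolic unimodular random graph is sofic, and likewise for the equivalence relations generated by such graphs. The condition holds for bounded-degree planar graphs and passes to subgraphs and to coarsely embedded graphs. As an application, every unimodular random graph that excludes the countably infinite clique as an asymptotic minor is sofic. This extends the theorems of Ishikura on planar graphs and of Xiang--Zou on minor-excluded graphs to coarse geometry. In place of topology and graph minor theory, the proof uses two Gaussian percolations and a capacity bound for two-sided level sets of the Gaussian free field.
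\end{abstract}

\maketitle

\section{Introduction}

A unimodular random rooted graph is \textit{sofic} if it can be approximated by uniformly rooted finite graphs in the Benjamini--Schramm topology. Aldous and Lyons \cite{AL} asked whether this is always possible. The answer is negative \cite{BCLV,BCV}, so one would like to know which geometric properties force soficity. The known answers include being a tree \cite{EL,BLS}, being planar \cite{I}, and excluding a finite minor \cite{XZ}. We give an answer in terms of potential theory, from which the last two follow.

Let $G$ be a connected locally-finite graph. For $f:VG\to\mathbb{R}$, $x\in VG$ and $Y\subset VG$, set
\[
\En(f)=\sum_{\{y,z\}\in EG}(f(y)-f(z))^2,\qquad
\capa_G(x,Y)=\inf\{\En(f)\mid f(x)=0,\ f\geq1\text{ on }Y\}.
\]

\begin{dfn}\label{dfn:pp}
The graph $G$ is \textit{piecewise parabolic} if for every $x\in VG$ and $\delta>0$, there are finitely many sets $Y_1,\dots,Y_m$ which cover all but finitely many vertices and satisfy $\capa_G(x,Y_i)<\delta$ for every $i$.
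\end{dfn}

Requiring $m=1$ gives parabolicity, that is, recurrence. Allowing any $m$ asks only that each single point at infinity have zero capacity, as points of the plane do. Regular trees and tilings of the hyperbolic plane of bounded degree are piecewise parabolic, while $\mathbb{Z}^3$ is not.

\begin{thm}\label{thm:main}
Every unimodular random graph that is almost surely piecewise parabolic is sofic.
\end{thm}

The same holds for the graph with any unimodular marks. Indeed, a unimodular random network is realized by a probability-measure-preserving (\textit{pmp}) Borel graph $G$, and it is sofic once the equivalence relation $\cR_G$ generated by $G$ is sofic in the sense of Elek--Lippner \cite{EL}; see \cite[Lemma A.1]{XZ}. It is therefore enough to prove the following:

\begin{thm}[Corollary \ref{cor:main}]\label{thm:rel}
If $G$ is a locally-finite pmp graph with piecewise parabolic components, then $\cR_G$ is sofic.
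\end{thm}

\subsection{On minors and coarse geometry}
Soficity was proved for simply connected planar maps by Angel--Hutchcroft--Nachmias--Ray \cite{AHNR} and for one-ended planar graphs by Tim\'ar \cite{T}; see \cite{CGMT,J} for the corresponding treeability theorems. Ishikura \cite{I} treated all planar graphs. Sol\'e-Pi \cite{S} treated one-ended graphs excluding a finite minor, and Xiang--Zou \cite{XZ} removed the condition on ends, using the graph minor structure theorem. Ishikura asks whether graphs quasi-isometric to planar graphs are sofic. Xiang--Zou ask whether the excluded minor may be infinite, and more generally for substantially weaker geometric hypotheses.

Let $K_\infty$ be the complete graph on $\mathbb{N}$. A \textit{$K$-fat model} of $K_\infty$ in $G$ consists of connected sets $V_i$ $(i\in\mathbb{N})$ and paths $P_{ij}$ from $V_i$ to $V_j$ $(i<j)$, any two of which are at distance at least $K$, apart from the pairs $P_{ij},V_i$ and $P_{ij},V_j$. Following Georgakopoulos--Papasoglu \cite{GP}, we call $K_\infty$ an \textit{asymptotic minor} of $G$ if it has a $K$-fat model for every $K$. This property is invariant under quasi-isometry.

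\begin{thm}\label{thm:minor}
Every unimodular random graph that almost surely does not have $K_\infty$ as an asymptotic minor is sofic.
\end{thm}

Graphs excluding a fat minor need not be quasi-isometric to minor-excluded graphs \cite{AD}, so Theorem \ref{thm:minor} goes beyond the first two questions above.

Theorem \ref{thm:main} also applies to graphs that exclude no asymptotic minor at all. A map between bounded-degree graphs is \textit{regular} if it is Lipschitz and its fibers have bounded size \cite{BST}. Inclusions of subgraphs and coarse embeddings are regular.

\begin{thm}\label{thm:regular}
Let $(\mathbb{G},o)$ be a unimodular random graph of bounded degree. Suppose that $\mathbb{G}$ almost surely admits a regular map into a connected bounded-degree graph $H$ of one of the following kinds:
\begin{enumerate}
\item $H$ does not have $K_\infty$ as an asymptotic minor, for instance $H$ is planar;
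\item $H$ is a Cayley graph of a hyperbolic group whose boundary has Ahlfors regular conformal dimension less than $2$.
\end{enumerate}
Then $(\mathbb{G},o)$ is sofic.
\end{thm}

Neither $H$ nor the map has to be chosen invariantly. Note that a subgraph of $\mathbb{Z}^2\times\{0,1\}$ satisfies (i) but can have $K_\infty$ as an asymptotic minor.

\subsection{Proof strategy}
From \cite{I} we take the idea of approximating a graph by treeable coverings built from nested cuts. Our coverings are coverings of a subgraph that contains most of the edges.

\begin{thm}[Theorem \ref{thm:cover}]\label{thm:cover'}
Let $(X,\mu,G)$ be a bounded-degree pmp graph with piecewise parabolic components. For all $r\geq1$ and $\varepsilon>0$, there is a treeable covering of an invariant percolation of $G$ in which, with probability at least $1-\varepsilon$, the $r$-ball maps isomorphically onto the $r$-ball of $G$.
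\end{thm}

The proof has three steps. First we delete a few edges so that the remaining graph $W$ has many finite cuts, enough that from a typical vertex every end of $W$ has small capacity. Next we take a nested family of cuts generating all finite cuts of $W$. This family need not be locally finite, so it does not give a tree decomposition. It does give a kind of foliation of the short cycles of $W$, and each infinite leaf converges to a single end. We obtain a treeable covering as soon as the singular leaves are finite. The last step makes them finite by means of the following theorem, which needs no symmetry assumption.

\begin{thm}[Corollary \ref{cor:perc}]\label{thm:perc'}
For all $D$ and $\varepsilon>0$ there is $C$ with the following property. Every connected graph $G$ with degrees at most $D$ has a canonical random spanning subgraph in which each edge is missing with probability at most $\varepsilon$, and
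\[
\PP(x\text{ is connected to }Y)\leq C\capa_G(x,Y)\qquad\text{for all }x\in VG\text{ and }Y\subset VG.
\]
\end{thm}

\subsection{Related questions}
We do not prove that $\cR_G$ itself is treeable. The first step of the proof produces finite cuts under the weaker assumption that the free effective resistance from $x$ to $y$ tends to infinity with $y$. We do not know whether this assumption alone implies soficity. For a finitely generated group $\Gamma$, it corresponds to having a proper cocycle into a multiple of $\ell^2(\Gamma)$. We also do not know whether every unimodular random graph of asymptotic dimension one is sofic.

\subsection{Organization of the paper}
Section \ref{sec2} collects facts on capacity and pmp graphs. Section \ref{sec3} constructs the first percolation, and Section \ref{sec4} proves Theorem \ref{thm:perc'}. Section \ref{sec5} builds coverings from nested cuts. In Section \ref{sec6} we give criteria for piecewise parabolicity and deduce the theorems above.

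\section*{Notations and terminology}
All graphs are simple and locally finite. For a graph $G$, we write $VG$ and $EG$ for its vertices and edges, $d_G$ for its path metric, $G_x$ for the component of $x$, and $B_G(x,r)$ for the subgraph induced on the closed $r$-ball. For $A\subset VG$, let $\partial A$ be the set of edges with exactly one endpoint in $A$. Cycles are finite and simple. A degree bound $D$ is always at least $2$.

A \textit{cut} of a connected graph is a partition $\{A,A^c\}$ of its vertices into two non-empty \textit{sides} with $\partial A$ finite. Its \textit{size} is $|\partial A|$. It is a \textit{bond} if both sides are connected. The \textit{corners} of two cuts are the four intersections of their sides. The cuts \textit{cross} if all four corners are non-empty, and they are \textit{nested} otherwise.

\section{Preliminaries}\label{sec2}

\subsection{Capacity}
Let $G$ be connected. Let $\ell^2(G)$ be the Hilbert space of antisymmetric square-summable functions on oriented edges, each edge being counted once. An edge $e$ gives a unit vector $\chi_e$, up to sign. We have $\En(f)=\|\nabla f\|^2$, and the gradients in $\ell^2(G)$ form the orthogonal complement of the cycles. The finite-energy functions vanishing at $x$ form a Hilbert space $\Dir_x$ with norm $\En^{1/2}$. If $b(y)\in\Dir_x$ represents evaluation at $y$, then
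\[
\|b(y)-b(z)\|^2=\capa_G(y,\{z\})^{-1}=:R(y,z)
\]
is the \textit{free effective resistance}. It is at most $d_G(y,z)$. See \cite[Chapter 9]{LP}.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item It suffices to check Definition \ref{dfn:pp} for one vertex $x$.
\item Piecewise parabolicity passes to connected subgraphs. Among connected bounded-degree graphs, it passes from the target of a regular map to its source.
\item If $G$ is piecewise parabolic, then $\{y\mid R(x,y)\leq t\}$ is finite for all $x$ and $t$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $f(x)=0$, $f\geq1$ on $Y$, and $d_G(x,x')\En(f)\leq1/4$. Then $|f(x')|\leq1/2$, so the function $2(f-f(x'))$ shows that $\capa_G(x',Y)\leq4\En(f)$.

(ii) Restriction to a subgraph does not increase energy. If $\phi$ is regular, then $\En(f\circ\phi)\leq C\En(f)$ for a constant $C$, and preimages of finite sets are finite.

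(iii) If $y\in Y$ and $\capa_G(x,Y)<\delta$, then $R(x,y)>1/\delta$.
\end{proof}

\subsection{Measure-preserving graphs}
A Borel graph $G$ on a standard probability space $(X,\mu)$ is \textit{pmp} if $\cR_G$ preserves $\mu$. We ignore invariant null sets. We call $G$ \textit{treeable} if $\cR_G$ is generated by an acyclic Borel graph. Treeability of equivalence relations passes to subrelations and to restrictions to Borel sets \cite[Proposition 3.3]{JKL}. A \textit{covering} of $(X,\mu,G)$ is a pmp graph together with a measure-preserving map to $X$ which maps each component onto a component of $G$ by a covering map of graphs. Every pmp graph has an acyclic covering, obtained from the Bernoulli action of its fundamental groupoid \cite[Section 2.3]{I}.

Suppose that we assign to each component of $G$ a law of random marks, in a Borel way and without reference to a root. The space of pairs consisting of $x\in X$ and marks on $G_x$ then carries a pmp copy of $G$, which we again denote by $G$. A Borel spanning subgraph of such a copy is an \textit{invariant percolation} of $G$. The symbol $\PP$ refers to the random root and the marks together.

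For $G$ of bounded degree, $\cR_G$ is sofic if and only if, for every Borel coloring $c$ of $X$ with finitely many colors, $(G_x,c,x)$ is a Benjamini--Schramm limit of finite colored graphs. Treeable pmp relations are sofic. Both facts are from \cite{EL}. We will also use the standard fact that an increasing union of sofic relations is sofic.

\begin{lem}\label{lem:approx}
Let $(X,\mu,G)$ be a bounded-degree pmp graph. Suppose that for all $r$ and $\varepsilon>0$, there are a treeable bounded-degree pmp graph $(\widetilde X,\widetilde\mu,\widetilde G)$ and a measure-preserving map $\pi:\widetilde X\to X$ which restricts to an isomorphism $B_{\widetilde G}(y,r)\to B_G(\pi(y),r)$ for all $y$ outside a set of measure at most $\varepsilon$. Then $\cR_G$ is sofic.
\end{lem}

\begin{proof}
For a coloring $c$, the laws of the $r$-balls of $(G,c)$ and $(\widetilde G,c\circ\pi)$ are within $\varepsilon$ in total variation. The second law is approximated by finite colored graphs.
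\end{proof}

\subsection{Dimension}
Let $(X,\mu,W)$ be a bounded-degree pmp graph. Let $B\subset EW$ be Borel, and let $\mathcal{V}$ measurably assign to each component $W_x$ a closed subspace of $\ell^2(W_x)$, with orthogonal projection $P_{\mathcal V}$. Set
\[
|B|_\mu=\frac12\int\#\{e\in B\mid x\in e\}\,d\mu(x),\qquad
\dim\mathcal{V}=\frac12\int\sum_{e\ni x}\|P_{\mathcal V}\chi_e\|^2\,d\mu(x).
\]
This is the von Neumann dimension of \cite{Ga}; see also \cite[Section 5]{AL}. It is additive on orthogonal sums, and the space $\ell^2(B)$ of vectors supported on $B$ has dimension $|B|_\mu$. The polar decomposition of $P_{\mathcal V}P_{\ell^2(B)}$ and the trace property give
\begin{equation}\label{eq:dim}
\mathcal{V}^\perp\cap\ell^2(B)=0\quad\Longrightarrow\quad\dim\mathcal{V}\geq|B|_\mu.
\end{equation}
On each component, let $\mathcal{Z}(W)$ be the closed span of the cycles, and let $\mathcal{C}(W)$ be the closure of the finitely supported gradients. These spaces are orthogonal. Let $\cN(W)$ be the orthogonal complement of their sum.

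\section{Percolations with many finite cuts}\label{sec3}

\subsection{Random heights}
Let $G$ be a connected piecewise parabolic graph. For $e=\{y,z\}$, put $b(e)=(b(y)+b(z))/2$, and put $\psi(e,e')=\|b(e)-b(e')\|^2$. The kernel $\psi$ does not depend on the base vertex. It is positive for $e\neq e'$, as one sees by testing against the indicator of a vertex. By Lemma \ref{lem:basic} (iii), $\psi(e,e')\to\infty$ as $e'$ leaves finite sets. Hence
\[
\varphi_n(e,e')=\exp(-8^{-n}\psi(e,e'))\qquad(n\geq1)
\]
is a positive definite kernel, and $\varphi_n(e,\cdot)$ vanishes at infinity.

Let $g_n$ be independent centered Gaussian fields on $EG$ with covariances $\varphi_n$. Define the \textit{height} $h:EG\to\mathbb{R}$, up to an additive constant, by
\[
h(e)-h(e')=\sum_{n\geq1}2^n\bigl(g_n(e)-g_n(e')\bigr).
\]
For $e\neq e'$ this series has variance in $(0,2\psi(e,e')]$. So it converges, and distinct edges have distinct heights, almost surely. This is the Gaussian form of the usual construction of a proper cocycle from the Haagerup property \cite{CCJJV}.

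\begin{dfn}
An edge $e$ is \textit{closing} if its endpoints are joined by a path of lower edges. For $t>0$, it is \textit{$t$-separating} if it is the lowest member of a finite set $S\subset EG$ such that every path between the endpoints of $e$ uses an edge of $S$ or an edge of height at least $h(e)+t$.
\end{dfn}

The edges that are not closing form the free minimal spanning forest of $h$ \cite{LPS}. The next proof shifts the field slowly, as in the Mermin--Wagner argument \cite{P}.

\begin{lem}\label{lem:sep}
Almost surely, every edge that is not closing is $t$-separating for all $t>0$.
\end{lem}

\begin{proof}
By monotonicity in $t$, we may fix $e$ and $t$. Put $h'=h-(t+1)\varphi_n(e,\cdot)$. This amounts to replacing $g_n$ by $g_n-s\varphi_n(e,\cdot)$, where $s=2^{-n}(t+1)$. The law of the shifted field has density $\exp(-sg_n(e)-s^2/2)$ with respect to that of $g_n$. Thus the laws of $h$ and $h'$ are within $s$ in total variation.

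Suppose that $e$ is not closing for $h$. Let $A$ be the set of vertices reachable from one endpoint of $e$ along lower edges. Then $e$ is the lowest edge of $\partial A$. For $e'\in\partial A\setminus\{e\}$,
\[
h'(e')-h'(e)>(t+1)\bigl(1-\varphi_n(e,e')\bigr).
\]
The right-hand side is non-negative, and it exceeds $t$ for all but finitely many $e'$. So $e$ is $t$-separating for $h'$. Letting $n\to\infty$ gives $\PP(e\text{ is $t$-separating})\geq\PP(e\text{ is not closing})$. A $t$-separating edge is never closing, so the two events agree almost surely.
\end{proof}

\subsection{Slabs}
For the rest of this section, $(X,\mu,G)$ is a bounded-degree pmp graph with piecewise parabolic components.

\begin{prop}\label{prop:dim}
For every $\varepsilon>0$, there is an invariant percolation $W$ of $G$ such that $|EG\setminus EW|_\mu<\varepsilon$ and $\dim\cN(W)<\varepsilon$.
\end{prop}

\begin{proof}
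Fix $w>0$. On each component, sample $h$, and divide $\mathbb{R}$ into intervals by an independent uniform translate of $w\mathbb{Z}$. Call the set of edges with height in one interval a \textit{slab}. Let $W$ consist of the edges that lie in the same slab as all adjacent edges. The edges of a component of $W$ lie in one slab, so their heights differ by less than $w$.

Let $B_1$ be the set of edges that are highest in some cycle of $W$. Let $B_2$ be the set of edges that are lowest in $\partial A$ for some cut $\{A,A^c\}$ of a component of $W$. For $a>0$, let $B_1^a\subset B_1$ consist of the edges that exceed all other edges of such a cycle by at least $a$. Suppose that $v\neq0$ is supported on $B_1^a$ in one component. Choose $e$ in its support whose height is less than $a$ above the infimum over the support. The cycle of $e$ meets the support only in $e$, so $v$ is not orthogonal to that cycle. By \eqref{eq:dim}, $\dim\mathcal{Z}(W)\geq|B_1^a|_\mu$. Letting $a\to0$ gives $\dim\mathcal{Z}(W)\geq|B_1|_\mu$. The same argument with the order reversed gives $\dim\mathcal{C}(W)\geq|B_2|_\mu$. Therefore
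\begin{equation}\label{eq:N}
\dim\cN(W)\leq|EW\setminus(B_1\cup B_2)|_\mu.
\end{equation}

Let $e\in EW$ not be closing. By Lemma \ref{lem:sep} it is $w$-separating, with witness $S$. Let $A$ be the component of one endpoint of $e$ in $W\setminus S$. The boundary of $A$ in $W$ contains $e$ and is contained in $S$. Hence $e\in B_2$.

Given $h$, a fixed finite set of edges lies in one slab with probability tending to $1$ as $w\to\infty$. In particular, a given edge belongs to $W$, and a given closing edge belongs to $B_1$, with probability tending to $1$. By dominated convergence, $|EG\setminus EW|_\mu$ and the right-hand side of \eqref{eq:N} tend to $0$.
\end{proof}

\begin{dfn}
A vertex $x$ is \textit{$\delta$-good} in a graph $W$ if $VW_x$ is a finite union of sets $A$, each of which has finite boundary in $W$ and has a cofinite subset $Y$ with $\capa_{W_x}(x,Y)<\delta$.
\end{dfn}

\begin{prop}\label{prop:good}
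For all $\varepsilon,\delta>0$, there is an invariant percolation $W$ of $G$ such that $|EG\setminus EW|_\mu<\varepsilon$ and $\PP(x\text{ is not $\delta$-good in }W)<\varepsilon$.
\end{prop}

\begin{proof}
Take percolations $W_n$ from Proposition \ref{prop:dim} with parameters $2^{-n}$, independently given the component. Let $P_n$ be the projection of $\ell^2(G_x)$ onto the sum of the spaces $\cN(W_n)$ over the components of $W_n$ in $G_x$. Since $\sum_n\dim\cN(W_n)<\infty$, almost surely $P_n\chi_e\to0$ for every edge $e$ of $G_x$. Then $P_n\to0$ strongly. It suffices to show that in this case $x$ is $\delta$-good in $W_n$ for all large $n$.

Choose sets $Y_1,\dots,Y_m$ with cofinite union in $G_x$, and functions $f_i$ with $f_i(x)=0$, $f_i\geq1$ on $Y_i$ and $\En(f_i)<\delta/4$. Restrict these functions to $H=(W_n)_x$, and compute energies in $H$ from now on. The gradient of $f_i|_H$ is orthogonal to the cycles, so its distance to $\mathcal{C}(W_n)$ is at most $\|P_n\nabla f_i\|$. For large $n$, we thus find functions $u_i$ on $H$ with finitely supported gradient such that
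\[
u_i(x)=0\quad\text{and}\quad\En(f_i-u_i)^{1/2}<\frac{\sqrt\delta}{2(m+1)}.
\]
The level sets of $(u_1,\dots,u_m)$ partition $VH$ into finitely many sets with finite boundary. Let $A$ be one of them, choose $j$ so that $u_j$ has the largest value on $A$, and put
\[
u=u_j+\sum_{i=1}^m|f_i-u_i|.
\]
Then $u(x)=0$, and $u\geq f_i\geq1$ on $A\cap Y_i$ for every $i$. The triangle inequality gives $\En(u)<\delta$. So the cofinite subset $A\cap\bigcup_iY_i$ of $A$ has capacity less than $\delta$.
\end{proof}

\section{The Gaussian free field}\label{sec4}

Let $G$ be a connected graph with degrees at most $D$, and fix $x\in VG$. Let $|G|$ be the metric graph in which each edge is a unit interval. For a continuous function $f$ on $|G|$ that is absolutely continuous on each edge, let $\nabla f$ be its derivative and let $\En(f)=\int|\nabla f|^2$. We write $\langle f,g\rangle=\int\nabla f\,\nabla g$. Capacities between sets of vertices are unchanged by passing to $|G|$, and the bounded finite-energy functions form an algebra.

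The \textit{Gaussian free field} on $|G|$ pinned at $x$, with free boundary conditions, is the centered Gaussian process $h$ whose covariance is the reproducing kernel of the space of finite-energy functions vanishing at $x$. It is obtained from its values on the vertices by interpolating with independent Brownian bridges, so it is continuous \cite{L}. The law of its increments does not depend on $x$. This field is unrelated to the heights of Section \ref{sec3}.

\begin{thm}\label{thm:gff}
For all $w\geq1$ and $Y\subset VG$,
\[
\PP\bigl(x\text{ is connected to }Y\text{ in }\{|h|<w\}\bigr)\leq300(D+1)\,w^2\capa_G(x,Y).
\]
\end{thm}

We explore the cluster of $x$, following the method of Lupu--Werner \cite{LW} and Ding--Wirth \cite{DW}. Instead of a linear observable, we follow a quadratic one whose weights move with the explored set.

\subsection{A deterministic estimate}
Fix $Y\subset VG\setminus\{x\}$ non-empty. For a finite set $A\subset|G|\setminus Y$ containing $x$, let $\eta_A$ minimize the energy among functions equal to $0$ on $A$ and to $1$ on $Y$. Put
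\[
Z(A)=\En(\eta_A)\quad\text{and}\quad Q_A=\eta_A^2|\nabla\eta_A|^2.
\]
We use two properties of an energy minimizer with prescribed values on a set. It is orthogonal to every finite-energy function vanishing on that set. By truncation, it also takes values between the infimum and the supremum of the prescribed ones.

\begin{lem}\label{lem:step}
Let $z\notin A\cup Y$ be within distance $1$ of $A$, and put $A'=A\cup\{z\}$. Suppose that $Z(A')\leq1$. Let $\theta$ minimize the energy among functions equal to $0$ on $A$ and to $1$ at $z$, and put $\gamma=\En(\theta)^{-1}\int Q_{A'}\theta^2$. Then
\[
Z(A')-Z(A)\leq4Z(A')\gamma\qquad\text{and}\qquad\int|Q_A-Q_{A'}|\leq32Z(A')\gamma.
\]
\end{lem}

\begin{proof}
Write $\eta=\eta_{A'}$, $Z=Z(A')$, $a=\eta_A(z)$ and $S=\int Q_{A'}\theta^2$. Let $\kappa$ minimize the energy among functions equal to $0$ on $A\cup Y$ and to $1$ at $z$. Then $0\leq\kappa\leq\theta\leq1$ and $\En(\kappa)\geq\En(\theta)\geq1$. Orthogonality gives $\eta=\eta_A-a\kappa$ and $\langle\eta_A,\kappa\rangle=0$. Hence
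\begin{equation}\label{eq:increment}
Z(A')-Z(A)=a^2\En(\kappa)\quad\text{and}\quad\langle\eta,\kappa\rangle=-a\En(\kappa).
\end{equation}
These two identities do not use the assumption $Z\leq1$.

The function $\theta(1-\eta^2)-\kappa$ vanishes on $A'\cup Y$, and $\eta-\eta^3/3$ vanishes on $A'$. Therefore
\[
-a\En(\kappa)=\langle\eta,\theta(1-\eta^2)\rangle
=\langle\theta,\eta-\eta^3/3\rangle-2\int\theta\eta|\nabla\eta|^2
=-2\int\theta\eta|\nabla\eta|^2.
\]
By Cauchy--Schwarz, $a\En(\kappa)\leq2\sqrt{ZS}$. Since $S/\En(\kappa)\leq\gamma$, this yields
\begin{equation}\label{eq:two}
a^2\En(\kappa)\leq4Z\gamma\quad\text{and}\quad a\sqrt{ZS}\leq2Z\gamma.
\end{equation}
The first assertion follows.

Next, $\kappa\eta^4$ vanishes on $A'\cup Y$, so
\[
\En(\kappa\eta^2)=\langle\kappa,\kappa\eta^4\rangle+\int\kappa^2|\nabla(\eta^2)|^2\leq4S.
\]
As $\eta\nabla(\kappa\eta)=\nabla(\kappa\eta^2)-\kappa\eta\nabla\eta$, we obtain $\|\eta\nabla(\kappa\eta)\|_2\leq3\sqrt S$. Put
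\[
q=\eta_A\nabla\eta_A-\eta\nabla\eta=a\nabla(\kappa\eta)+a^2\kappa\nabla\kappa=a(\eta_A\nabla\kappa+\kappa\nabla\eta).
\]
The second expression for $q$, together with $a^2\En(\kappa)\leq Z$ and \eqref{eq:two}, gives
\[
\int|\eta\nabla\eta|\,|q|\leq3a\sqrt{ZS}+a^2\sqrt{S\En(\kappa)}\leq4a\sqrt{ZS}\leq8Z\gamma.
\]
The third expression, together with $Z\leq1\leq\En(\kappa)$, gives
\[
\int q^2\leq2a^2\En(\kappa)+2a^2Z\leq4a^2\En(\kappa)\leq16Z\gamma.
\]
Finally, $|Q_A-Q_{A'}|\leq2|\eta\nabla\eta||q|+q^2$.
\end{proof}

\subsection{The exploration}

\begin{proof}[Proof of Theorem \ref{thm:gff}]
Put $\beta=(256w^2)^{-1}$. We may assume that $Y$ is non-empty and that $\capa_G(x,Y)\leq\beta$. It suffices to bound the probability of a connection inside a fixed finite connected subgraph $F$ containing $x$. Subdivide each edge of $F$ into $n$ equal parts, and order the resulting mesh points. Let $\Delta_n$ be the largest difference of $h$ between neighboring mesh points. Then $\EE\Delta_n^2\to0$ by continuity and dominated convergence.

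Start with $A=\{x\}$, and repeat the following step. Take the first mesh point $z\notin A$ adjacent to a point of $A$ at which $|h|<w$, add it to $A$, and reveal $h(z)$. We stop, without performing the step, if
\begin{enumerate}
\item $|h|>2w$ somewhere on $A$, or
\item there is no such $z$, or
\item $Z(A\cup\{z\})>\beta$.
\end{enumerate}
Thus $Z(A)\leq\beta$ throughout. Since $z$ is at distance $1/n$ from $A$, we have $n\eta_A(z)^2\leq Z(A)<1$, and so $z\notin Y$. A tent function at $z$ shows that $\En(\kappa)\leq Dn$ in \eqref{eq:increment}. Hence
\begin{equation}\label{eq:jump}
Z(A\cup\{z\})\leq(D+1)Z(A).
\end{equation}

Let $h_A$ be the energy-minimizing extension of $h|_A$, and put $\Phi(A)=\int Q_Ah_A^2$. Consider a step from $A$ to $A'=A\cup\{z\}$. Both $z$ and the decision to perform the step are determined by the values already revealed. Given these values, $h_{A'}=h_A+\xi\theta$, where $\xi$ is a centered Gaussian variable of variance $1/\En(\theta)$. Since $|h_A|\leq2w$, Lemma \ref{lem:step} shows that the conditional expectation of $\Phi(A')-\Phi(A)$ is
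\[
\gamma+\int(Q_{A'}-Q_A)h_A^2\geq\gamma-128w^2\beta\gamma=\frac\gamma2\geq\frac{Z(A')-Z(A)}{8\beta}.
\]

The number of steps is bounded. Let $A_*$ be the final set. On $A_*$ we have $|h|\leq w+\Delta_n$, so $\Phi(A_*)\leq4w^2Z(A_*)+2\Delta_n^2$. Summing over the steps gives
\[
\EE Z(A_*)-\capa_G(x,Y)\leq8\beta\,\EE\Phi(A_*)\leq\tfrac18\EE Z(A_*)+o(1)\qquad(n\to\infty).
\]
Thus $\EE Z(A_*)\leq\frac87\capa_G(x,Y)+o(1)$.

Suppose that $x$ is connected to $Y$ in $|F|\cap\{|h|<w\}$ and that $\Delta_n\leq w$. The exploration cannot stop by (i). It cannot stop by (ii), because $A$ never meets $Y$. So it stops by (iii), and $Z(A_*)\geq\beta/(D+1)$ by \eqref{eq:jump}. Apply Markov's inequality, let $n\to\infty$, and note that $\frac87\cdot256<300$.
\end{proof}

\begin{cor}\label{cor:perc}
Let $0<\varepsilon\leq1$. There is a random spanning subgraph $G'$ of $G$ in which each edge is missing with probability at most $\varepsilon$, and such that
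\[
\PP(y\text{ is connected to }Y\text{ in }G')\leq2700(D+1)\varepsilon^{-2}\capa_G(y,Y)
\]
for all $y\in VG$ and $Y\subset VG$. Its law depends on $G$ in a Borel way and involves no root.
\end{cor}

\begin{proof}
Put $w=3/\varepsilon$, and take an independent uniform translate of $w\mathbb{Z}$. Keep the edges on which $h$ avoids this set. The law of the resulting graph depends only on the law of the increments of $h$. On an edge, $h$ is a Brownian bridge plus a linear function whose slope has variance at most $1$. So the expected length of its range is less than $3$, and the edge is deleted with probability at most $3/w$. On the component of $y$ we have $|h-h(y)|<w$, so Theorem \ref{thm:gff} applies.
\end{proof}

\section{Nested cuts and coverings}\label{sec5}

In this section $(X,\mu,W)$ is any bounded-degree pmp graph.

\subsection{A generating family of cuts}
The next result is due to Dicks--Dunwoody \cite[Chapter II]{DD}; see \cite[Section 3.3]{I} for a Borel version. We recall the argument for completeness.

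\begin{lem}\label{lem:nested}
There is a Borel family $\cK$ of cuts of the components of $W$ which is pairwise nested in each component, and such that every subset of a component with finite boundary is a finite Boolean combination of sides of members of $\cK$.
\end{lem}

\begin{proof}
Call a cut of size $n$ \textit{thin} if its sides are not Boolean combinations of sides of smaller cuts. Thin cuts are bonds. An edge lies in only finitely many bonds of size at most $n$ \cite[Proposition 4.1]{TW}. A bond crossing $\{A,A^c\}$ must contain an edge of any fixed finite connected subgraph containing $\partial A$. So each cut crosses only finitely many bonds of size at most $n$.

Let $\cK_0=\varnothing$, and obtain $\cK_n$ by adding to $\cK_{n-1}$ a maximal family of thin cuts of size $n$ that keeps it nested. This can be done in a Borel way, because locally-finite Borel graphs have Borel maximal independent sets \cite{KST}. We show by induction that $\cK_n$ generates every cut of size at most $n$. Then $\cK=\bigcup_n\cK_n$ is as required.

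Otherwise, choose a cut $\alpha$ of size $n$ that is not generated and crosses as few members of $\cK_n$ as possible. It is thin, so by maximality it crosses some $\alpha'\in\cK_n$, of size $m\leq n$. A cut nested with both $\alpha$ and $\alpha'$ is nested with their corners, and so is $\alpha'$. Thus each corner crosses fewer members of $\cK_n$ than $\alpha$ does, and every corner of size at most $n$ is generated.

The sizes of two opposite corners sum to at most $n+m$. As $\alpha'$ is thin, each of its sides contains a corner of size at least $m$. Hence each of its sides also contains a corner of size at most $n$. Either these two corners make up a side of $\alpha$, or they are opposite. In the second case one of the other two corners also has size at most $n$. In both cases a side of $\alpha$ is a union of two generated corners, a contradiction.
\end{proof}

\subsection{Leaves}
Fix $\cK$, and work in one component. A \textit{point} is a choice of one side of each cut in $\cK$ such that any two chosen sides intersect. Each vertex defines a point, and distinct vertices define distinct points. The \textit{median} of three vertices, not necessarily distinct, is the point that always chooses the side containing at least two of them. For an edge $e=\{x,y\}$, let $I(e)$ be the set of points that agree with $x$ and $y$ on every cut on which $x$ and $y$ agree.

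A finite subfamily $\cK'\subset\cK$ is the edge set of a finite tree $T(\cK')$, whose vertices are the pairwise intersecting choices of sides. By restriction, points map to vertices of this tree, medians map to medians, and $I(e)$ maps into the geodesic from $x$ to $y$. In particular, $I(e)$ is linearly ordered from $x$ to $y$.

For a point $p$, let $Y_p$ be the set of endpoints of the edges $e$ with $p\in I(e)$.

\begin{lem}\label{lem:end}
If $x$ is $\delta$-good in $W$ and $p$ is a point of $W_x$, then $Y_p$ has a cofinite subset $Y$ with $\capa_{W_x}(x,Y)<\delta$.
\end{lem}

\begin{proof}
Let $A$ be a side chosen by $p$. An edge $e$ with $p\in I(e)$ either lies in $\partial A$ or has both endpoints in $A$. Hence $Y_p\setminus A$ is finite. By Lemma \ref{lem:nested}, for every set $A$ with finite boundary, one of $Y_p\cap A$ and $Y_p\setminus A$ is finite. Apply this to the sets in the definition of a good vertex.
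\end{proof}

\begin{dfn}
Let $\cO$ be a Borel set of cycles of $W$ of bounded length. Consider the pairs $(e,p)$ with $p\in I(e)$, and the equivalence relation on them generated by $(e,p)\sim(e',p)$ whenever $e$ and $e'$ lie on a common cycle in $\cO$. Its classes are the \textit{$\cO$-leaves}. A \textit{singular leaf} of $c\in\cO$ is the leaf of a pair $(e,p)$ in which $e$ is an edge of $c$ and $p$ is a median of vertices of $c$.
\end{dfn}

These leaves are a version of Dunwoody's tracks \cite{D} for a family of cuts that need not be locally finite.

\begin{prop}\label{prop:fold}
Suppose that the singular leaves of the cycles in $\cO$ have bounded cardinality. Then $W$ has a treeable covering in which every lift of every cycle in $\cO$ is closed.
\end{prop}

\begin{proof}
Call $(e,p)$ \textit{marked} if it lies in a singular leaf or if $p$ is an endpoint of $e$. In the second case its leaf is either singular or a singleton, according as $e$ lies on a cycle in $\cO$ or not. So the marked pairs form a union of leaves of bounded size. Let $\Lambda$ be the set of these leaves. Each edge $e$ carries a bounded number of marks, because every mark is a median of vertices within bounded distance of $e$. It follows that $\Lambda$ is a standard Borel space, and that $\mu$ extends to a finite measure on $X\sqcup\Lambda$ which is invariant under the relation of belonging to the same component.

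Let $e=\{x,y\}$ have marks $x=p_0,p_1,\dots,p_l=y$, listed in order. Write $[e,p]$ for the leaf of $(e,p)$, and consider the sequence
\[
\sigma(x,y)=\bigl(x,[e,p_0],[e,p_1],\dots,[e,p_l],y\bigr).
\]
Let $\mathcal{T}$ be the bounded-degree Borel graph on $X\sqcup\Lambda$ that joins consecutive terms of these sequences. Then $\sigma$ sends walks in $W$ to walks in $\mathcal{T}$ and respects reversal.

We claim that $\sigma(c)$ is null-homotopic in $\mathcal{T}$ for every $c\in\cO$. Let $P$ be the finite set consisting of the marks on the edges of $c$ and the medians of vertices of $c$. Choose a finite $\cK'\subset\cK$ that distinguishes the points of $P$ and contains a cut witnessing $p\notin I(e)$ whenever this holds with $p\in P$ and $e\in c$. Let $T_0\subset T(\cK')$ be the union of the geodesics corresponding to the edges of $c$. It is the subtree spanned by the vertices of $c$, so $P$ embeds in $T_0$. A point $p\in P$ lies on the geodesic of $e$ exactly when $p\in I(e)$.

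For each $p\in P$, the pairs $(e,p)$ with $e\in c$ and $p\in I(e)$ therefore form a non-empty set. They all lie in one marked leaf $\lambda(p)$. In particular, the marks on $e$ are exactly $P\cap I(e)$. Every vertex of $T_0$ of degree other than $2$ is a median of vertices of $c$, and so lies in $P$. Suppressing the vertices outside $P$ gives a tree on $P$, and $\lambda$ is a graph homomorphism from this tree to $\mathcal{T}$. After removing the backtracks $\lambda(x),x,\lambda(x)$ at the vertices $x$ of $c$, the closed walk $\sigma(c)$ is the image of a closed walk in this tree. This proves the claim.

Take an acyclic covering $\pi:\widetilde{\mathcal T}\to\mathcal{T}$, and put $\widetilde X=\pi^{-1}(X)$, with its measure normalized. For $\widetilde x\in\widetilde X$ and each $W$-neighbor $y$ of $\pi(\widetilde x)$, join $\widetilde x$ to the endpoint of the lift of $\sigma(\pi(\widetilde x),y)$ starting at $\widetilde x$. The resulting graph $\widetilde W$ is a covering of $W$. By the claim, cycles in $\cO$ lift to closed walks. Finally, $\cR_{\widetilde W}$ is a subrelation of $\cR_{\widetilde{\mathcal T}}|_{\widetilde X}$, so it is treeable.
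\end{proof}

\section{Piecewise parabolic graphs}\label{sec6}

\subsection{Asymptotic minors}
The connection between planarity and finite-energy functions goes back to Benjamini--Schramm \cite{BS}. The next proof uses the principle that flows of small $\ell^2$-congestion produce clique minors, which we take from Biswal--Lee--Rao \cite{BLR}.

\begin{prop}\label{prop:fat}
Let $H$ be a connected subgraph of a graph $G$, and let $K\geq1$. Suppose that each vertex of $H$ has at most $L$ vertices of $H$ within $G$-distance $K$. If $H$ is not piecewise parabolic, then $G$ contains a $K$-fat model of $K_\infty$.
\end{prop}

\begin{proof}
The graph $H$ has bounded degree. Energies and paths below refer to $H$. For a random subset $Q\subset VH$, put $m_Q(v)=\PP(v\in Q)$ and $\|Q\|=\|m_Q\|_{\ell^2}$. If $Q$ and $Q'$ are independent, then
\begin{equation}\label{eq:close}
\PP\bigl(d_G(Q,Q')\leq K\bigr)\leq\sum_{d_G(u,v)\leq K}m_Q(u)m_{Q'}(v)\leq L\|Q\|\|Q'\|.
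\end{equation}

\textit{Step 1: a random walk to a single point at infinity.}
For some $x$ and $\delta>0$, the set $VH$ is not a finite union of finite sets and sets $Y$ with $\capa_H(x,Y)<\delta$. Choose an ultrafilter $\mathcal{U}$ on $VH$ containing no set of either kind. For $f\in\Dir_x$, the set $\{|f|\geq t\}$ has capacity at most $\En(f)/t^2$. Hence $\ell(f)=\lim_{\mathcal U}f$ satisfies $|\ell(f)|^2\leq\En(f)/\delta$. So $\ell$ is a bounded functional on $\Dir_x$, and it lies in the weak closure of the point evaluations. By Mazur's theorem, there are finitely supported probability measures $\nu_n$ on $VH$ with $\|\nu_n-\ell\|\leq2^{-n}$ in $\Dir_x^*$.

The norm $\|\nu_n-\nu_{n+1}\|$ is the infimum of the norms of finitely supported flows from $\nu_n$ to $\nu_{n+1}$, since gradients form the orthogonal complement of the cycles. Choose such a flow of norm at most $2^{1-n}$, remove its directed cycles, and decompose it into paths. Concatenating these random paths as a Markov chain gives a random walk through points $X_1,X_2,\dots$, where $X_n$ has law $\nu_n$. The expected numbers of traversals of the edges after $X_n$ form a vector of $\ell^2$-norm at most $2^{2-n}$.

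As $\mathcal{U}$ is non-principal, $\nu_n(v)\to0$ for each $v$. So the walk is almost surely infinite, and it visits each vertex finitely often. If $\Gamma^{(n)}$ denotes its range from $X_n$ on, then $\Gamma^{(n)}$ is connected and $\|\Gamma^{(n)}\|\to0$.

For bounded $f\in\Dir_x$, the total variation of $f$ along the walk has finite expectation, so $f(X_n)$ converges almost surely. Moreover $\nu_n(f)\to\ell(f)$ and $\nu_n(f^2)\to\ell(f^2)=\ell(f)^2$. Thus every bounded finite-energy function has an almost surely constant limit along the walk.

\textit{Step 2: joining two walks.}
Let $\Gamma,\Gamma'$ be the ranges of tails of two independent copies of the walk. Let $\omega\in\ell^2(VH)$ be non-negative. We claim that almost surely there are paths $P$ from $\Gamma$ to $\Gamma'$ with $\omega(P)=\sum_{v\in P}\omega(v)$ arbitrarily small.

Give the edge $\{u,v\}$ the length $\omega(u)+\omega(v)$, and let $d_\omega$ be the path pseudometric. The walk has finite length, so $(X_n)$ is Cauchy for $d_\omega$. Each of the countably many functions $\min\{d_\omega(v,\cdot),1\}$ has finite energy, and hence has the same limit along both walks. Taking $v=X_j$ with $j$ large proves the claim, because $\omega(X_j)\to0$.

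Now consider random sets $P$, depending on $\Gamma,\Gamma'$ and extra randomness, which take finitely many values and are always either empty or a path from $\Gamma$ to $\Gamma'$. The vectors $(m_P,\PP(P=\varnothing))$ form a convex subset of $\ell^2(VH)\oplus\mathbb{R}$. Its closure contains $0$. If not, there would be $(\omega,\lambda)$ with
\[
\EE\,\omega(P)+\lambda\PP(P=\varnothing)\geq1\quad\text{for all }P,
\]
and we could take $\omega,\lambda\geq0$ by passing to absolute values. Enumerate the paths of $\omega$-weight less than $1/2$. Let $P$ be the first one that joins $\Gamma$ to $\Gamma'$ if it is among the first $N$, and let $P=\varnothing$ otherwise. By the claim, the inequality fails for large $N$.

\textit{Step 3: the model.}
Take ranges $\Gamma_1,\Gamma_2,\dots$ of tails of independent walks with $\sum_i\|\Gamma_i\|\leq1/(2L)$. By \eqref{eq:close}, some two of them are within distance $K$ with probability at most $1/8$. Enumerate the pairs $i<j$. For the $t$-th pair, let $F$ be the finite union of all possible values of the paths chosen for earlier pairs. By Step 2, choose $P_{ij}$, using only $\Gamma_i,\Gamma_j$ and fresh randomness, so that
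\[
\PP(P_{ij}=\varnothing)+L\|P_{ij}\|\bigl(1+|F|^{1/2}\bigr)\leq2^{-t-1}.
\]
By \eqref{eq:close}, this bounds the probability that $P_{ij}$ is empty, or is within distance $K$ of an earlier path or of some $\Gamma_k$ with $k\neq i,j$. The total probability of failure is less than $1$. Any successful outcome is a $K$-fat model.
\end{proof}

\subsection{Conformal dimension}
Let $(Z,d)$ be a compact metric space of diameter at most $1$. For $n\geq0$, let $Z_n$ be a maximal $2^{-n}$-separated subset. The \textit{hyperbolic filling} of $Z$ has vertices $(n,z)$ with $z\in Z_n$, and distinct vertices $(n,z),(n',z')$ are adjacent if $|n-n'|\leq1$ and $d(z,z')\leq2^{-n}+2^{-n'}$. By Bourdon--Pajot \cite{BP}, a non-elementary hyperbolic group is quasi-isometric to the filling of its boundary, for any Ahlfors regular metric in the conformal gauge.

\begin{prop}\label{prop:conf}
If $Z$ is Ahlfors $Q$-regular with $Q<2$, then its hyperbolic filling is piecewise parabolic.
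\end{prop}

\begin{proof}
The filling has bounded degree. For $p\in Z$, put $\rho(n,z)=d(z,p)+2^{-n}$. Along an edge at level $n$, the function $\log_2\rho$ changes by $O(2^{-n}/\rho)$. The number of level-$n$ vertices with $2^{-j-1}<\rho\leq2^{-j}$ is $O(2^{Q(n-j)})$ for $n\geq j$, and it is zero for $n<j$. So the edges meeting this range of $\rho$ contribute
\[
O\Bigl(\sum_{n\geq j}2^{(Q-2)(n-j)}\Bigr)=O(1)
\]
to the energy of $\log_2\rho$, uniformly in $j$ and $p$. The truncation of $-N^{-1}\log_2\rho$ to $[0,1]$ thus has energy $O(1/N)$. It vanishes on level $0$ and equals $1$ on $\{\rho\leq2^{-N}\}$. As $p$ ranges over the finite set $Z_{N+1}$, these sets cover all levels above $N$.
\end{proof}

\subsection{Proof of Theorems}

\begin{thm}\label{thm:cover}
Let $(X,\mu,G)$ be a bounded-degree pmp graph with piecewise parabolic components. For all $r\geq1$ and $\varepsilon>0$, there is a treeable covering of an invariant percolation of $G$ in which, with probability at least $1-\varepsilon$, the $r$-ball maps isomorphically onto the $r$-ball of $G$.
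\end{thm}

\begin{proof}
Let $D$ bound the degrees, and put $k=2r+1$. Fix $0<\alpha\leq1$ with $D^{r+1}(D+5)\alpha<\varepsilon$, and put
\[
C=2700(D+1)\alpha^{-2},\qquad\delta=\frac{\alpha}{Ck^3D^k}.
\]
By Proposition \ref{prop:good}, take an invariant percolation $W$ with $|EG\setminus EW|_\mu<\alpha$ in which the root is $\delta$-good with probability at least $1-\alpha$. Fix a family $\cK$ for $W$ as in Lemma \ref{lem:nested}. Then, with fresh randomness, apply Corollary \ref{cor:perc} with parameter $\alpha$ to the components of $W$. This gives an invariant percolation $W'$ of $W$. Let $\cO_0$ be the set of cycles of $W'$ of length at most $k$. Points and leaves are always defined using $W$ and $\cK$.

Condition on $W$, $\cK$ and a $\delta$-good root $x$. There are at most $k^3D^k$ pairs $(c,p)$ in which $c$ is a cycle of $W$ through $x$ of length at most $k$ and $p$ is a median of vertices of $c$. Suppose that $c\in\cO_0$ and that the corresponding singular $\cO_0$-leaf is infinite. Then $x$ is connected in $W'$ to infinitely many vertices of $Y_p$, and hence to the set $Y$ of Lemma \ref{lem:end}. The set $Y$ does not depend on $W'$, so this event has probability at most $C\delta$.

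It follows that the root lies on a cycle in $\cO_0$ with an infinite singular leaf with probability at most $2\alpha$. Choose $M$ so that the root lies on a cycle in $\cO_0$ with a singular leaf of size greater than $M$ with probability at most $3\alpha$. Let $\cO\subset\cO_0$ consist of the cycles whose singular $\cO_0$-leaves all have size at most $M$. Each $\cO$-leaf is contained in an $\cO_0$-leaf. So Proposition \ref{prop:fold} gives a treeable covering $\widetilde W$ of $W$ in which the cycles in $\cO$ lift to closed walks.

Call a vertex bad if it is incident to an edge of $EG\setminus EW'$ or lies on a cycle in $\cO_0\setminus\cO$. The root is bad with probability at most $2\alpha+D\alpha+3\alpha$. Since the measure is invariant, $B_G(x,r)$ contains a bad vertex with probability at most $D^{r+1}(D+5)\alpha<\varepsilon$. If it contains none, then $B_G(x,r)=B_W(x,r)$, and all cycles of length at most $2r+1$ in this ball belong to $\cO$. These cycles normally generate the fundamental group of the ball, as one sees from a breadth-first spanning tree. So the ball lifts isomorphically to the $r$-ball of $\widetilde W$ around any preimage of $x$.
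\end{proof}

\begin{cor}\label{cor:main}
If $G$ is a locally-finite pmp graph with piecewise parabolic components, then $\cR_G$ is sofic.
\end{cor}

\begin{proof}
Let $G_n$ consist of the edges whose endpoints both have degree at most $n$. Its components are piecewise parabolic by Lemma \ref{lem:basic} (ii). So $\cR_{G_n}$ is sofic by Theorem \ref{thm:cover} and Lemma \ref{lem:approx}, and $\cR_G$ is the increasing union of these relations.
\end{proof}

This proves Theorems \ref{thm:main} and \ref{thm:rel}.

\begin{proof}[Proof of Theorem \ref{thm:minor}]
Realize the random graph by a pmp graph $(X,\mu,G)$. Choose integers $L_{n,K}$, increasing in $n$, so that the set
\[
X_n=\{x\in X\mid B_G(x,K)\text{ has at most }L_{n,K}\text{ vertices for every }K\geq1\}
\]
has measure at least $1-2^{-n}$. Let $G_n$ consist of the edges with both endpoints in $X_n$. If a component of $G_n$ were not piecewise parabolic, Proposition \ref{prop:fat} would give a $K$-fat model of $K_\infty$ in the corresponding component of $G$ for every $K$. Hence each $\cR_{G_n}$ is sofic by Corollary \ref{cor:main}, and so is their increasing union $\cR_G$.
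\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
In case (i), $H$ is piecewise parabolic by Proposition \ref{prop:fat} applied with $G=H$. In case (ii), either the group is elementary and $H$ is recurrent, or $H$ is piecewise parabolic by Proposition \ref{prop:conf} and Lemma \ref{lem:basic} (ii). By the same lemma, $\mathbb{G}$ is almost surely piecewise parabolic, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
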